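\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The optimal noise threshold for ergodicity]{The optimal noise threshold for ergodicity and mixing of locally monotone stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally monotone drift; degenerate additive noise; unique invariant measure; $e$-property; critical noise intensity; mixing times}
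\subjclass{37A25; 37L40; 60H15; 76D05}

\begin{document}

\begin{abstract}
For stochastic evolution equations with fully locally monotone drift and arbitrarily degenerate additive Wiener noise, we find an explicit noise threshold up to which there is a unique invariant measure and the semigroup has the $e$-property. The threshold itself is included, and its constant is optimal for all values of the coercivity exponent $\alpha\ge2$ and the growth exponent $\beta\ge0$. Below the threshold, all Wasserstein distances to equilibrium decay like $\exp(-ct^\zeta)$ with $\zeta=\min\{1,\alpha/(\beta+2)\}$. At the threshold, the $p$-Wasserstein distance decays like $t^{-1/(2p)}$ up to a logarithmic factor. Neither exponent can be improved. This strengthens a theorem of Barrera and T\"olle and removes four of its assumptions. For $(\alpha,\beta)=(2,0)$ we also obtain an explicit mixing time bound with the optimal rate.
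\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

This paper asks how much additive noise a dissipative, locally monotone evolution equation can take before it loses unique ergodicity. On a Gelfand triple $V\subset H\subset V^*$ we consider
\begin{equation}\label{eq:model}
\ud X_t=A(X_t)\,\ud t+B\,\ud W_t,\qquad X_0=x\in H,
\end{equation}
where $B$ is any Hilbert--Schmidt operator and the drift satisfies
\begin{align}
2\la A(x),x\ra&\le-\delta_1\|x\|_V^\alpha,\label{eq:coerc}\\
2\la A(x)-A(y),x-y\ra&\le\big(-\delta_2+\eta(x)+\rho(y)\big)\|x-y\|^2,\label{eq:mono}\\
\eta(x)+\rho(x)&\le C_2\|x\|_V^\alpha\|x\|^\beta.\label{eq:rho}
\end{align}
Here $\|\cdot\|$ is the norm of $H$ and $\eta,\rho\ge0$. The drift is \emph{locally monotone} \cite{LR} if $\eta$ or $\rho$ vanishes, and \emph{fully locally monotone} \cite{RSZ} in general. The standard example is the 2D Navier--Stokes system. If the noise acts on suitable modes, that system is uniquely ergodic for every viscosity, by the theorem of Hairer and Mattingly \cite{HM}. If nothing is known about the range of $B$, uniqueness has to come from dissipation.

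The closest earlier result is due to Barrera and T\"olle \cite[Theorem~2.1]{BT}. Using the lower bound technique of \cite{KPS}, and without assuming that $V\subset H$ is compact, they prove the $e$-property, weak$^*$-mean ergodicity, and existence and uniqueness of an invariant measure for small noise. They also assume that $\beta\le\alpha-2$, that $\eta$ or $\rho$ vanishes, that $A$ satisfies a cone condition, and that $BW$ has a small ball property in $V$. They obtain mixing when their smallness condition is strict, and they leave optimality open.

The large viscosity regime for the Navier--Stokes system goes back to Mattingly \cite{Ma}. Butkovsky, Kulik and Scheutzow \cite{BKS} gave an abstract mixing criterion, recently extended to Markov cocycles in \cite{LLSW}. It requires a strict inequality between dissipation and mean energy input, and a linear bound for the quadratic variation of the energy. Applied to the synchronous coupling, it already gives exponential mixing in a bounded metric for locally monotone drifts with $\beta=0$ strictly below our threshold, and we do not claim that statement as new. Liu, Tang and Zhang \cite{LTZ} construct a unique stationary solution for $\alpha=2$ and small, possibly multiplicative, noise. Their assumptions exclude additive noise when $\beta>0$, as well as fully locally monotone drifts.

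In the opposite direction, strong degenerate noise can destabilize an invariant subspace and so create a second invariant measure. This was shown for a model of Navier--Stokes type in \cite{BKP}, for the Lorenz system in \cite{CH}, and for Galerkin truncations of the Navier--Stokes system in \cite{HS}. Our counterexamples use the same mechanism.

\subsection*{The methods}
As in \cite{Ma,BT}, we drive two solutions with the same noise. Instead of a power of the norm, we apply It\^o's formula to the solution of a Poisson equation for a radial diffusion. This identifies the largest possible mean of $\eta+\rho$, which we call $\Lambda$. The logarithm of the squared distance between the solutions is then bounded by $-(\delta_2-\Lambda)t$ plus a martingale.

When $\Lambda=\delta_2$, only the martingale is left. Since the distance cannot become large, it must be small whenever the martingale is far below its running maximum. We show that the martingale cannot stall, and conclude that the distance is small on time average. Stationarity of increments turns this into a bound at a fixed time. This last step is in the spirit of work on persistence probabilities \cite{Mo,AGP}.

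\subsection*{Main contributions}
\begin{enumerate}[(a)]
\item \textbf{The threshold.} All conclusions of \cite[Theorem~2.1]{BT} hold when $\Lambda\le\delta_2$, without the four further assumptions listed above. For no $(\alpha,\beta)$ can $\delta_2$ be replaced here by a larger multiple of $\delta_2$.
\item \textbf{Mixing below the threshold.} The rate is exponential if $\beta\le\alpha-2$. This covers the entire range of \cite{BT}, including its borderline. If $\beta>\alpha-2$, the rate is stretched exponential, and exponential mixing can fail for arbitrarily small noise.
\item \textbf{Mixing at the threshold.} The rate is polynomial, and we determine its exponent.
\item \textbf{Mixing times.} They grow at most logarithmically in $\|x\|$ if $\alpha=2$ and are bounded in $x$ if $\alpha>2$. The bound in \cite{BT} is of order $\|x\|^{\beta+2}$.
\end{enumerate}

\subsection*{Organization of the paper}
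Section~\ref{sec:results} states the results and Section~\ref{sec:hyp} the hypotheses. Section~\ref{sec:ex} treats two SPDEs. Sections~\ref{sec:proof}, \ref{sec:mix} and~\ref{sec:sharp} prove the ergodic theorem, the mixing time bound and optimality, respectively.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\log_+=\max\{\log,0\}$, and $\la M\ra$ for quadratic variation. The Wasserstein distance of order $p$ on $H$ is $\W_p$. The positive constants $c,C$ may change from line to line.

\section{The model and main results}\label{sec:results}

Let $H$ and $U$ be separable Hilbert spaces and $W$ a cylindrical Wiener process on $U$. Let $V$ be a reflexive Banach space, densely embedded in $H$, and let $c_0>0$ satisfy $\|x\|_V\ge c_0\|x\|$. We write $X^x$ for the solution of \eqref{eq:model}, $P_tF(x)=\E F(X^x_t)$, and $P_t^*$ for the dual semigroup. Put
\[
a=\delta_1c_0^\alpha,\qquad \kappa=\frac{C_2}{\delta_1},\qquad b=\|B\|_{L_2(U,H)},\qquad \sigma=\|B\|_{L(U,H)},\qquad n=\frac{b^2}{\sigma^2}.
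\]
The number $n\ge1$ is the effective rank of $B$. Define
\begin{equation}\label{eq:Lambda}
\Lambda=\kappa m,\qquad m=(b^2+\beta\sigma^2)\Big(\frac{\alpha\sigma^2}{a}\Big)^{\beta/\alpha}\,\frac{\Gamma((n+\beta)/\alpha)}{\Gamma(n/\alpha)},
\end{equation}
and $\Lambda=0$ if $B=0$. For $\beta=0$ this is simply $\Lambda=C_2b^2/\delta_1$. Finally, let
\[
\zeta=\min\Big\{1,\frac{\alpha}{\beta+2}\Big\},\qquad t_x=\frac1a\int_1^{\max\{1,\|x\|^2\}}v^{-\alpha/2}\,\ud v.
\]
Thus $t_x=\frac2a\log_+\|x\|$ if $\alpha=2$, and $t_x\le\frac{2}{a(\alpha-2)}$ if $\alpha>2$.

\subsection{Main results}
Hypotheses~\ref{h:wp}--\ref{h:noise} in Section~\ref{sec:hyp} consist of the usual well-posedness conditions, the bounds \eqref{eq:coerc}--\eqref{eq:rho}, and $b<\infty$.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{h:wp}--\ref{h:noise} and $\Lambda\le\delta_2$. Then $(P_t)$ is a stochastically continuous Feller semigroup with the $e$-property. It has exactly one invariant probability measure $\mu_*$, and $P_t^*\mu\to\mu_*$ weakly for every probability measure $\mu$. Moreover,
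\[
\int\|x\|_V^\alpha\,\ud\mu_*\le\frac{b^2}{\delta_1},\qquad \int e^{\eps\|x\|^\alpha}\,\ud\mu_*<\infty\quad\text{if }\eps\alpha\sigma^2<a.
\]
For every $p\ge1$ there are $c,C>0$ such that, for all $x\in H$ and $t\ge0$,
\begin{equation}\label{eq:rates}
\W_p(P^*_{t_x+t}\delta_x,\mu_*)\le
\begin{cases}
C\exp(-ct^\zeta)&\text{if }\Lambda<\delta_2,\\[2pt]
C\,(\log(e+t))^C\,(1+t)^{-1/(2p)}&\text{if }\Lambda=\delta_2.
\end{cases}
\end{equation}
\end{theorem}
\begin{proof} See Section~\ref{sec:proof}.\end{proof}

Let $\tau^x_{\mathrm{mix}}(\eps)=\inf\{t\ge0:\W_2(P_t^*\delta_x,\mu_*)\le\eps\}$. In the most common case all constants can be made explicit.

\begin{theorem}\label{thm:mix}
Assume Hypotheses~\ref{h:wp}--\ref{h:noise} with $\alpha=2$, $\beta=0$ and $0<\Lambda<\delta_2$. Put
\[
s_*=\max\bigg\{\frac{\Lambda}{\delta_2},\sqrt{\Big(1-\frac{8\Lambda}{na}\Big)_+}\bigg\},\quad
\theta=\frac{a(1-s_*)}{4\sigma^2},\quad
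\gamma_*=\delta_2-\frac{\Lambda}{s_*}+\frac{na(1-s_*)^2}{8s_*}.
\]
Then $\gamma_*>0$ and, for all $x\in H$ and $\eps>0$,
\[
\tau^x_{\mathrm{mix}}(\eps)\le\frac1a\log_+\big(6\theta\|x\|^2\big)+\frac1{\gamma_*}\Big(1+\frac{6\theta b^2}{a}+\log_+\frac{4}{\theta\eps^2}\Big).
\]
\end{theorem}
\begin{proof} See Section~\ref{sec:mix}.\end{proof}

Next fix $\alpha\ge2$, $\beta\ge0$, $n\in\N$ and $\delta_1,\delta_2,C_2,c_0,\sigma>0$. By a \emph{model} we mean an equation \eqref{eq:model} on $\R^{n+1}$ that satisfies Hypotheses~\ref{h:wp}--\ref{h:noise} with these constants and with $\eta\equiv0$.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\Lambda>\delta_2$. Suppose that $\beta=0$, or that $\alpha=2$ and $\delta_2\le a$, or that $\varpi:=\delta_2a^{-2/\alpha}\sigma^{4/\alpha-2}$ is smaller than a positive constant depending only on $\alpha,\beta,n$ and $\Lambda/\delta_2$. Then some model has more than one invariant probability measure and lacks the $e$-property.
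\item Let $\Lambda<\delta_2$. Then for some model and some $x$, we have $\W_1(P_t^*\delta_x,\mu_*)\ge\exp(-Ct^\zeta)$ for all large $t$.
\item Let $\alpha=2$, $\beta=0$, $\Lambda<\delta_2\le a$ and $\gamma>\gamma_*$. Then for some model and some $x$, we have $\tau^x_{\mathrm{mix}}(\eps)\ge\gamma^{-1}\log(\eps^{-2})$ for all small $\eps$.
\item There is a fully locally monotone equation on $\R^2$ with $\alpha=2$, $\beta=0$ and $\Lambda=\delta_2$ such that $\limsup_{t\to\infty}t^{1/4}\,\W_2(P_t^*\delta_x,\mu_*)>0$ for some $x$. For no $p\ge1$ can the exponent $1/(2p)$ in \eqref{eq:rates} be increased.
\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{sec:sharp}.\end{proof}

Multiplying $\delta_2$ and $C_2$ by the same small factor leaves $\Lambda/\delta_2$ unchanged and makes $\varpi$ small. Hence, for all $\alpha,\beta,n$ and every $\vartheta>1$, Theorem~\ref{thm:main} is false under the condition $\Lambda\le\vartheta\delta_2$. Two gaps remain. For $\beta>0$ we do not show that the threshold is exact for every single choice of the other constants. We also do not know whether the logarithm in \eqref{eq:rates} is needed.

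We give two applications. The first is the 2D Navier--Stokes system with viscosity $\nu$ and no-slip boundary conditions. The domain $\mathcal O\subset\R^2$ has Lipschitz boundary, may be unbounded, and satisfies the Poincar\'e inequality $\|\nabla u\|_{L^2}\ge c_0\|u\|_{L^2}$ on $W^{1,2}_0(\mathcal O)$.

\begin{theorem}\label{thm:NS}
If $b^2\le8\pi\nu^3c_0^2$, the conclusions of Theorem~\ref{thm:main} hold for the stochastic 2D Navier--Stokes system. If the inequality is strict, mixing is exponential in every $\W_p$.
\end{theorem}
\begin{proof} See Subsection~\ref{sub:NS}.\end{proof}

For comparison, \cite[Theorem~2.5]{BT} needs $b^2<\nu^3c_0^2/4$, a second smallness condition, and $B\in L_2(U,V)$. A factor $16\pi$ of the gain comes just from a more careful estimate of the convection term. We do not claim that $8\pi$ is optimal for this particular equation.

The second application is a Burgers system with cubic flux, for $\R^k$-valued functions on $(0,1)$ with Dirichlet boundary conditions:
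\begin{equation}\label{eq:cubic}
\ud X_t=\big(\nu X_t''-(|X_t|^2X_t)'\big)\,\ud t+B\,\ud W_t.
\end{equation}
We treat it as a fully locally monotone equation with $\beta>\alpha-2$.

\begin{theorem}\label{thm:cubic}
If $9b^2(b^2+2\sigma^2)\le4\pi^4\nu^4$, the conclusions of Theorem~\ref{thm:main} hold for \eqref{eq:cubic}, with $\alpha=\beta=2$.
\end{theorem}
\begin{proof} See Subsection~\ref{sub:cubic}.\end{proof}

\section{Preliminaries and hypotheses}\label{sec:hyp}

\subsection{Hypotheses on the drift and the noise}

\begin{hypothesis}[Well-posedness]\label{h:wp}
The map $A:V\to V^*$ is hemicontinuous. There are $\hat\alpha\ge2$, $\hat\beta\ge0$, $K,\hat\delta>0$ and measurable $\hat\eta,\hat\rho:V\to[0,\infty)$ such that, for all $x,y\in V$,
\begin{align*}
2\la A(x),x\ra&\le K(1+\|x\|^2)-\hat\delta\|x\|_V^{\hat\alpha},\\
2\la A(x)-A(y),x-y\ra&\le(K+\hat\eta(x)+\hat\rho(y))\|x-y\|^2,\\
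\hat\eta(x)+\hat\rho(x)+\|A(x)\|_{V^*}^{\hat\alpha/(\hat\alpha-1)}&\le K(1+\|x\|_V^{\hat\alpha})(1+\|x\|^{\hat\beta}).
\end{align*}
Either one of $\hat\eta,\hat\rho$ vanishes and the other is hemicontinuous, or $V\subset H$ is compact.
\end{hypothesis}

\begin{hypothesis}[Coercivity]\label{h:coerc}
Inequality \eqref{eq:coerc} holds on $V$, with $\delta_1>0$ and $\alpha\ge2$.
\end{hypothesis}

\begin{hypothesis}[Full local monotonicity]\label{h:mono}
Inequalities \eqref{eq:mono} and \eqref{eq:rho} hold on $V$, with $\delta_2>0$, $C_2\ge0$, $\beta\ge0$ and measurable $\eta,\rho:V\to[0,\infty)$.
\end{hypothesis}

\begin{hypothesis}[Noise]\label{h:noise}
$B\in L_2(U,H)$.
\end{hypothesis}

\begin{remark}\label{rem:compare}
The assumptions of \cite[Theorem~2.1]{BT} imply Hypotheses~\ref{h:wp}--\ref{h:noise}, $\zeta=1$ and $\Lambda<\delta_2$. Only the last claim needs proof. Their smallness condition reads $2\kappa(c_1+c_2+c_3)\le\lambda_0(\beta+2)\delta_2$. Here $\lambda_0+\dots+\lambda_3=1$, $\lambda_3>0$, $c_3\ge0$, and $c_1,c_2$ are the constants from Young's inequality for which
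\[
(b^2+\beta\sigma^2)r^\beta\le(\lambda_1+\lambda_2)ar^{\alpha+\beta}+\frac{2(c_1+c_2)}{\beta+2},\qquad r\ge0.
\]
Averaging this inequality by means of \eqref{eq:m} below gives $(\lambda_0+\lambda_3)\Lambda\le\lambda_0\delta_2$.
\end{remark}

\subsection{Existence and uniqueness of solutions}
Under Hypotheses~\ref{h:wp} and~\ref{h:noise}, equation \eqref{eq:model} has a pathwise unique strong solution for each $x\in H$, with paths in $C([0,\infty);H)\cap L^{\hat\alpha}_{\mathrm{loc}}([0,\infty);V)$. This is \cite[Theorem~5.1.3]{LR} under the first alternative in Hypothesis~\ref{h:wp}, and \cite[Theorem~2.6]{RSZ} under the second. Compactness of the embedding is used nowhere else. As usual, we may start from random data independent of $W$. A solution, or a pair of solutions driven by the same $W$, is a Markov process; see the proof of \cite[Proposition~4.3.5]{LR}.

Write $D(x)=-2\la A(x),x\ra$. It\^o's formula \cite[Theorem~4.2.5]{LR} gives
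\begin{equation}\label{eq:ito}
\ud\|X_t\|^2=(b^2-D(X_t))\,\ud t+2\la X_t,B\,\ud W_t\ra,
\end{equation}
and Hypotheses~\ref{h:coerc} and~\ref{h:mono} give
\begin{equation}\label{eq:D}
D(x)\ge a\|x\|^\alpha,\qquad \eta(x)+\rho(x)\le\kappa\|x\|^\beta D(x).
\end{equation}

\subsection{Invariant measures}
The semigroup has the \emph{$e$-property} if $(P_tF)_{t\ge0}$ is equicontinuous at every point of $H$, for each bounded Lipschitz function $F$. Put $Q_T=\frac1T\int_0^TP_t^*\,\ud t$. The semigroup is \emph{weak$^*$-mean ergodic} if $Q_T\mu$ converges weakly to the same probability measure for every initial law $\mu$. This is weaker than the convergence in Theorem~\ref{thm:main}.

\section{Examples}\label{sec:ex}

\subsection{The 2D Navier--Stokes system}\label{sub:NS}
We use the solenoidal spaces $H$ and $V$ of \cite[Section~4.3]{BT}, with $\|u\|_V=\|\nabla u\|_{L^2}$. Hypothesis~\ref{h:wp} is verified there, and \eqref{eq:coerc} holds with $\alpha=2$ and $\delta_1=2\nu$.

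Let $w=u-v$, and let $e(v)$ be the symmetric part of $\nabla v$. It is trace-free, so its eigenvalues are $\pm|e(v)|/\sqrt2$. Also $\|e(v)\|_{L^2}=\|v\|_V/\sqrt2$. The isoperimetric inequality $2\sqrt\pi\|\phi\|_{L^2}\le\|\nabla\phi\|_{L^1}$ for $\phi=|w|^2$ gives $\|w\|_{L^4}^2\le\pi^{-1/2}\|w\|\|w\|_V$. Hence
\begin{align*}
2\la A(u)-A(v),w\ra&=-2\nu\|w\|_V^2-2\int_{\mathcal O}w\cdot e(v)w
\le-2\nu\|w\|_V^2+\pi^{-1/2}\|v\|_V\|w\|\|w\|_V\\
&\le\Big(-\nu c_0^2+\frac{\|v\|_V^2}{4\pi\nu}\Big)\|w\|^2.
\end{align*}
Thus $\beta=0$, $\delta_2=\nu c_0^2$ and $\Lambda=b^2/(8\pi\nu^2)$. Theorem~\ref{thm:NS} follows from Theorem~\ref{thm:main}.

\subsection{The cubic Burgers system}\label{sub:cubic}
Let $H=L^2((0,1);\R^k)$ and $V=W_0^{1,2}((0,1);\R^k)$, with $\|u\|_V=\|u'\|$. The embedding is compact, $c_0=\pi$, and $\|u\|_\infty^2\le\|u\|\|u\|_V$. Since $\int|u|^2u\cdot u'=0$, we have $\alpha=2$ and $\delta_1=2\nu$. For $w=u-v$, the bound $\big||u|^2u-|v|^2v\big|\le\frac32(|u|^2+|v|^2)|w|$ gives
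\begin{align*}
2\la A(u)-A(v),w\ra&\le-2\nu\|w\|_V^2+3(\|u\|_\infty^2+\|v\|_\infty^2)\|w\|\|w\|_V\\
&\le\Big(-\nu\pi^2+\frac9{2\nu}\|u\|_V^2\|u\|^2+\frac9{2\nu}\|v\|_V^2\|v\|^2\Big)\|w\|^2.
\end{align*}
So $\beta=2$, $C_2=9/\nu$ and $\delta_2=\nu\pi^2$. Also $\|A(u)\|_{V^*}^2\le C\|u\|_V^2(1+\|u\|^4)$, so Hypothesis~\ref{h:wp} holds with $\hat\alpha=2$ and $\hat\beta=4$. Formula \eqref{eq:Lambda} gives $\Lambda=9b^2(b^2+2\sigma^2)/(4\pi^2\nu^3)$, and Theorem~\ref{thm:cubic} follows.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Hypotheses~\ref{h:wp}--\ref{h:noise} are in force. Outside Subsection~\ref{sub:crit}, the numbers $b$ and $\sigma$ serve only as upper bounds for the norms of $B$. If $B=0$, we may therefore run the proof with $b=\sigma>0$ arbitrarily small. So assume $\sigma>0$.

\subsection{Main estimates}
Let $\Theta_\eps(x)=\exp(\eps(1+\|x\|^2)^{\alpha/2})$. Let $\K$ be the set of probability measures $\mu$ on $H$ with
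\[
\Big(\int\|x\|^{2k}\,\ud\mu\Big)^{1/k}\le1+\Big(\frac{2kb^2}{a}\Big)^{2/\alpha}\qquad\text{for all }k\in\N.
\]
This set is convex and weakly closed, and it contains $\delta_0$. Its members satisfy $\int\|x\|^{\alpha j}\,\ud\mu\le(Cj)^j$ for $j\in\N$. Hence $\sup_{\mu\in\K}\int\Theta_\eps\,\ud\mu<\infty$ for small $\eps>0$.

\begin{lemma}[Moments]\label{lem:mom}
If $0<\eps\alpha\sigma^2<a$, then every solution satisfies
\begin{equation}\label{eq:tail}
\E\Theta_\eps(X_t)\le\E\Theta_\eps(X_0)+C,\qquad
\P\Big(\sup_{t\le T}\|X_t\|\ge R\Big)\le\big(\E\Theta_\eps(X_0)+CT\big)e^{-\eps R^\alpha}.
\end{equation}
Moreover, $P_t^*\K\subset\K$ for $t\ge0$, and $P_t^*\delta_x\in\K$ for $t\ge t_x$.
\end{lemma}
\begin{proof}
Let $g(u)=\eps(1+u)^{\alpha/2}$ and $r=\|X_t\|$. By \eqref{eq:ito} and \eqref{eq:D}, the drift of $\Theta_\eps(X_t)$ is at most $\Theta_\eps(X_t)$ times
\[
g'(r^2)(b^2-ar^\alpha)+2\sigma^2r^2\big(g''(r^2)+g'(r^2)^2\big).
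\]
As $r\to\infty$, this is asymptotic to $-\frac{\eps\alpha}2(a-\eps\alpha\sigma^2)r^{2\alpha-2}$. So the drift is at most $C-\Theta_\eps(X_t)$, and \eqref{eq:tail} follows by localization and optional stopping.

Now let $X_0$ be deterministic or have its law in $\K$. By \eqref{eq:tail}, all moments are bounded in time, so we may take expectations in It\^o's formula for $\|X_t\|^{2k}$. With Jensen's inequality, $y=\E\|X_t\|^{2k}$ satisfies
\[
y'\le k\big(b^2+2(k-1)\sigma^2\big)\E\|X_t\|^{2k-2}-ka\,\E\|X_t\|^{2k-2+\alpha}
\le ky^{1-1/k}\big(2kb^2-ay^{\alpha/(2k)}\big).
\]
Since $u\mapsto u^{\alpha/2}$ is superadditive, $v=y^{1/k}-(2kb^2/a)^{2/\alpha}$ satisfies $v'\le-av^{\alpha/2}$ wherever $v>0$. Hence the bound $v\le1$ is preserved in time. If $X_0=x$, then $v(0)\le\|x\|^2$, and the bound holds from time $t_x$ on.
\end{proof}

Let $\omega(r)=r^{n-1}\exp(-ar^\alpha/(\alpha\sigma^2))$. Evaluating the Gamma integrals shows that
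\begin{equation}\label{eq:m}
m\int_0^\infty\omega\,\ud r=\int_0^\infty(b^2+\beta\sigma^2)r^\beta\omega\,\ud r=\int_0^\infty ar^{\alpha+\beta}\omega\,\ud r.
\end{equation}

\begin{lemma}[Radial Poisson equation]\label{lem:f}
There is a non-decreasing $f\in C^1([0,\infty))$ such that
\begin{equation}\label{eq:ode}
\sigma^2rf'(r)+(b^2-ar^\alpha)f(r)+ar^{\alpha+\beta}=m.
\end{equation}
It satisfies $f(0)>0$ and $r^\beta\le f(r)\le C(1+r^\beta)$, and $f'(r)/r$ has a finite limit at $0$.
\end{lemma}
\begin{proof}
If $\beta=0$, take $f=1$. If $\beta>0$, use \eqref{eq:m} to define
\[
f(r)=\frac1{\sigma^2r\omega(r)}\int_0^r(m-as^{\alpha+\beta})\omega(s)\,\ud s=\frac1{\sigma^2r\omega(r)}\int_r^\infty(as^{\alpha+\beta}-m)\omega(s)\,\ud s.
\]
Since $\sigma^2(r\omega)'=(b^2-ar^\alpha)\omega$, this solves \eqref{eq:ode}. The first formula shows that $(f(r)-m/b^2)/r^\alpha$ has a finite limit at $0$. By \eqref{eq:ode}, so does $f'(r)/r^{\alpha-1}$, and hence so does $f'(r)/r$. The second formula and l'H\^opital's rule give $f(r)/r^\beta\to1$ as $r\to\infty$.

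The functions $J_1=\sigma^2r\omega(f-r^\beta)$ and $J_2=\sigma^2r^2\omega f'$ vanish at $0$ and at $\infty$. From \eqref{eq:ode} and its derivative,
\[
J_1'=\big(m-(b^2+\beta\sigma^2)r^\beta\big)\omega,\qquad J_2'=ar^\alpha\omega\,\big(\alpha f-(\alpha+\beta)r^\beta\big).
\]
Thus $J_1$ first increases and then decreases, so $f\ge r^\beta$. Suppose that $f'<0$ on a maximal open interval. Then $J_2$ is negative there and vanishes at both ends, so $J_2'$ takes a negative value and later a positive one. But $\alpha f-(\alpha+\beta)r^\beta$ decreases on this interval, which is a contradiction.
\end{proof}

For two solutions $X,Y$ driven by the same $W$, define
\begin{gather*}
\Phi(x)=2\kappa\int_0^{\|x\|}rf(r)\,\ud r,\qquad M^X_t=2\kappa\int_0^tf(\|X_s\|)\la X_s,B\,\ud W_s\ra,\\
\Psi_t=\tfrac12\big(\Phi(X_t)+\Phi(Y_t)\big),\qquad M=\tfrac12(M^X+M^Y).
\end{gather*}

\begin{lemma}[Pathwise estimates]\label{lem:path}
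Almost surely, for all $s\le t$,
\begin{gather}
\Phi(X_t)+\kappa\int_s^t\|X_u\|^\beta D(X_u)\,\ud u\le\Phi(X_s)+\Lambda(t-s)+M^X_t-M^X_s,\label{eq:energy}\\
\|X_t-Y_t\|^2\le\|X_s-Y_s\|^2\exp\big(\Psi_s-(\delta_2-\Lambda)(t-s)+M_t-M_s\big).\label{eq:path}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:f}, $\Phi$ is a $C^2$ function of $\|x\|^2$. Write $r=\|X_t\|$. Since $f'\ge0$ and $\|B^*X_t\|_U\le\sigma r$, formula \eqref{eq:ito} gives
\begin{equation}\label{eq:dPhi}
\ud\Phi(X_t)\le\kappa\big(b^2f(r)+\sigma^2rf'(r)-f(r)D(X_t)\big)\,\ud t+\ud M^X_t.
\end{equation}
By \eqref{eq:ode}, the bracket equals $m-r^\beta D-(f-r^\beta)(D-ar^\alpha)$, which is at most $m-r^\beta D$. This proves \eqref{eq:energy}.

The difference $X-Y$ has no martingale part. Average \eqref{eq:mono} over the two orders of its arguments, and use \eqref{eq:D} and Gronwall's lemma:
\begin{equation}\label{eq:gron}
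\|X_t-Y_t\|^2\le\|X_s-Y_s\|^2\exp\Big(-\delta_2(t-s)+\frac\kappa2\int_s^t\big(\|X_u\|^\beta D(X_u)+\|Y_u\|^\beta D(Y_u)\big)\,\ud u\Big).
\end{equation}
Inserting \eqref{eq:energy} for $X$ and for $Y$ gives \eqref{eq:path}.
\end{proof}

We call the pair $(X,Y)$ \emph{admissible} if the laws of $X_0$ and $Y_0$ lie in $\K$. By Lemma~\ref{lem:mom}, all moments of such a pair are bounded in time, and $\E\la M\ra_T\le CT$. All estimates below are uniform over admissible pairs.

\subsection{Properties of the semigroup}

\begin{lemma}\label{lem:feller}
For each $T$, $\sup_{t\le T}\|X^x_t-X^y_t\|\to0$ in probability as $y\to x$. The semigroup is Feller and stochastically continuous.
\end{lemma}
\begin{proof}
By \eqref{eq:tail} and Doob's inequality, $\E\sup_{t\le T}M_t^2$ is bounded for $x,y$ in a bounded set. The first claim now follows from \eqref{eq:path}, and it implies the Feller property. Stochastic continuity follows from continuity of the paths.
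\end{proof}

\begin{lemma}\label{lem:exist}
Suppose that $\frac1T\int_0^T\E\|X_t-Y_t\|\,\ud t\le\eps(T)$ for all admissible pairs, where $\eps(T)\to0$ as $T\to\infty$. Then $\K$ contains an invariant measure.
\end{lemma}
\begin{proof}
The assumption gives $\W_1(Q_T\mu,Q_T\mu')\le\eps(T)$ for $\mu,\mu'\in\K$. The operators $Q_T$ commute and preserve $\K$. Comparing with $Q_TQ_{T'}\delta_0$, we obtain
\[
\W_1(Q_T\delta_0,Q_{T'}\delta_0)\le\eps(T)+\eps(T').
\]
Since $\W_1$ is complete, $Q_T\delta_0$ converges to a measure in $\K$. The limit is invariant by the Feller property.
\end{proof}

\subsection{Below the threshold}

\begin{proposition}\label{prop:sub}
Let $\Lambda<\delta_2$ and $p\ge1$. Then $\E\|X_t-Y_t\|^p\le C\exp(-ct^\zeta)$ for all admissible pairs. In particular, $\K$ contains an invariant measure.
\end{proposition}
\begin{proof}
If $\kappa=0$, this is immediate from \eqref{eq:gron}. So let $\kappa>0$, put $\gamma=\delta_2-\Lambda$, and let $t$ be large. Let $E$ be the event that $\|X\|$ and $\|Y\|$ stay below $c't^{1/(\beta+2)}$ on $[0,t]$. Here $c'$ is so small that $\Psi_0\le\gamma t/4$ on $E$. By \eqref{eq:tail}, $\P(E^c)\le C\exp(-ct^\zeta)$.

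For $r\le c't^{1/(\beta+2)}$ we have $r^2f(r)^2\le Ct^{1-\zeta}(1+r^{\alpha+\beta})$. By \eqref{eq:D} and \eqref{eq:energy}, on $E$,
\[
\la M\ra_t\le Ct^{1-\zeta}\int_0^t\big(1+\|X_s\|^{\alpha+\beta}+\|Y_s\|^{\alpha+\beta}\big)\,\ud s\le Ct^{1-\zeta}(t+M_t^+).
\]
On $E'=E\cap\{M_t\ge\gamma t/4\}$ we thus have $\lambda\la M\ra_t\le M_t$, where $\lambda=ct^{\zeta-1}$. Therefore
\[
\lambda M_t-\tfrac12\lambda^2\la M\ra_t\ge\tfrac12\lambda M_t\ge ct^\zeta\qquad\text{on }E'.
\]
The exponential of the left side has mean at most one, so $\P(E')\le\exp(-ct^\zeta)$.

On $E\setminus E'$, \eqref{eq:path} gives $\|X_t-Y_t\|^2\le\|X_0-Y_0\|^2e^{-\gamma t/2}$. On $E^c\cup E'$, use the Cauchy--Schwarz inequality and the moment bounds. The last claim follows from Lemma~\ref{lem:exist}.
\end{proof}

\subsection{At the threshold}\label{sub:crit}
In this subsection $\Lambda=\delta_2$, so $\kappa>0$ and $B\ne0$. We first show that $M$ cannot stall, however degenerate $B$ is.

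\begin{lemma}\label{lem:nondeg}
For each $R$ there is $\eps_R>0$ such that $\P(\la M\ra_1\ge\eps_R)\ge\eps_R$ for all deterministic initial data $x,y$ with $\|x\|,\|y\|\le R$.
\end{lemma}
\begin{proof}
Choose $v\in V$ with $B^*v\ne0$. On the event $\{\sup_{t\le1}M_t\le1\}$ we obtain the following bounds, with deterministic constants that depend on $x,y$ only through $R$.

Averaging \eqref{eq:energy} over $X$ and $Y$ bounds $\Psi_t$ on $[0,1]$, and hence $\|X_t\|$ and $\|Y_t\|$. Averaging \eqref{eq:dPhi} and using $f\ge f(0)>0$ then bounds $\int_0^1D(X_t)\,\ud t$. By Hypothesis~\ref{h:wp}, this bounds $\int_0^1\|X_t\|_V^{\hat\alpha}\,\ud t$ and then $\int_0^1\|A(X_t)\|_{V^*}\,\ud t$. So on this event
\[
|\la BW_1,v\ra|=\Big|\la X_1-x,v\ra-\int_0^1\la A(X_t),v\ra\,\ud t\Big|\le C_R.
\]
But $\la BW_1,v\ra$ is a non-degenerate Gaussian variable. Hence
\[
\P\Big(\sup_{t\le1}M_t>1\Big)\ge\P\big(|\la BW_1,v\ra|>C_R\big)=:2\eps_R>0.
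\]
Stop $M$ when $\la M\ra$ reaches $\eps_R$. Doob's inequality gives $\P(\sup_{t\le1}M_t>1,\ \la M\ra_1<\eps_R)\le\eps_R$, and the claim follows.
\end{proof}

Let $(X,Y)$ be admissible, and put
\[
S_t=\max_{s\le t}M_s,\qquad G_t=S_t-M_t,\qquad N=M-M^Y=\tfrac12(M^X-M^Y).
\]
Fix a large constant $k\ge4$, let $T$ be large, and put $L=(\log T)^k$. We call an event \emph{likely} if its complement has probability at most $CT^{-2}$.

\begin{lemma}\label{lem:likely}
If $k$ is large enough, each of the following events is likely.
\begin{enumerate}[(a)]
\item For all $t\le T$, we have $\|X_t-Y_t\|\le L$ and
\[
\|X_t-Y_t\|^2\le e^{L-G_t},\qquad\frac{\ud\la M\ra_t}{\ud t}\le L,\qquad\frac{\ud\la N\ra_t}{\ud t}\le L\min\{1,\|X_t-Y_t\|^2\}.
\]
\item For a given continuous local martingale $Z$: either $\la Z\ra_T>T^2$, or
\[
|Z_t-Z_s|\le L\big(1+\sqrt{\la Z\ra_t-\la Z\ra_s}\big)\qquad\text{for all }s\le t\le T.
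\]
The constant $C$ does not depend on $Z$.
\item On every interval of length $L$ in $[0,T]$, $\la M\ra$ increases by at least $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:tail}, it is likely that $\|X\|$ and $\|Y\|$ stay below $R_T=C(\log T)^{1/\alpha}$ on $[0,T]$. On this event, apply \eqref{eq:path} with $s$ a time at which $M$ attains its maximum over $[0,t]$. This gives the bound $e^{L-G_t}$. For the quadratic variations, note that $f$ and $rf'$ grow polynomially, by \eqref{eq:ode}. So $x\mapsto f(\|x\|)x$ is Lipschitz on the ball of radius $R_T$, with a constant polynomial in $R_T$.

(b) By the Dambis--Dubins--Schwarz theorem, it suffices to treat a Brownian motion on $[0,T^2+1]$. Outside an event of probability $CT^4e^{-L^2/32}$, its increment between any two integer times $i<j$ is at most $\frac L4\sqrt{j-i}$ in modulus, and it stays within $L/4$ of its value at time $i$ during each $[i,i+1]$. These bounds imply the claim.

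(c) Choose $R$ such that each law in $\K$ gives mass at least $3/4$ to the ball of radius $R$. Divide time into blocks of length $j=\lceil\log T\rceil$. Call a block \emph{good} if $\la M\ra$ gains at least $\eps_R$ on it. For large $T$ we have $t_x\le j-1$ whenever $\|x\|\le R_T$.

Suppose that both norms are at most $R_T$ at the start of a block. By Lemma~\ref{lem:mom}, both are at most $R$ after time $j-1$ with conditional probability at least $1/2$. By Lemma~\ref{lem:nondeg} and the Markov property, the block is then good with conditional probability at least $\eps_R/2$. Hence the probability that the norms stay below $R_T$ and some $j^2$ consecutive blocks in $[0,T]$ all fail to be good is at most $T(1-\eps_R/2)^{j^2}$. Since $L/j^3\to\infty$, it is likely that every interval of length $L$ contains at least $1/\eps_R$ good blocks.
\end{proof}

\begin{lemma}[Time spent near the maximum]\label{lem:occ}
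For each deterministic $\ell\ge4L^2$, it is likely that
\begin{equation}\label{eq:occ}
\int_s^te^{-G_u/\ell}\,\ud u\le\ell^4(1+S_t-S_s)\qquad\text{for all }s\le t\le T.
\end{equation}
Consequently,
\begin{equation}\label{eq:cesaro}
\frac1T\int_0^T\E e^{-G_t/\ell}\,\ud t\le\frac{C\ell^4}{\sqrt T}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\chi=e^{-G/\ell}\le1$. We work on the events (a) and (c), and on the event (b) for $Z=M$ and for $Z=\int\chi\,\ud M$. By (a), both quadratic variations are at most $LT\le T^2$.

Let $I=\int_s^t\chi\,\ud\la M\ra$. Since $S$ increases only when $\chi=1$, It\^o's formula gives
\[
\frac I{2\ell}=\ell(\chi_t-\chi_s)+S_t-S_s-\int_s^t\chi\,\ud M\le\ell+S_t-S_s+L(1+\sqrt I).
\]
Using $L\sqrt I\le I/(4\ell)+\ell L^2$, we find $I\le3\ell^3(1+S_t-S_s)$.

On an interval $J$ of length $L$, the oscillation of $M$ is at most $L(1+L)$. So that of $G$ is at most $4L^2\le\ell$, and $\max_J\chi\le e\min_J\chi$. By (c), $\int_J\chi\,\ud u\le eL\int_J\chi\,\ud\la M\ra$. Splitting $[s,t]$ into such intervals and one shorter interval gives $\int_s^t\chi\,\ud u\le L+eLI$. This proves \eqref{eq:occ}. Finally, \eqref{eq:cesaro} follows because $\E S_T\le2(\E\la M\ra_T)^{1/2}\le C\sqrt T$.
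\end{proof}

\begin{proposition}\label{prop:crit}
Let $\Lambda=\delta_2$. Then $\K$ contains an invariant measure $\mu_*$. If $(X,Y)$ is admissible, $Y_0$ has law $\mu_*$ and $p\ge1$, then $\E\|X_T-Y_T\|^p\le C(\log T)^CT^{-1/2}$ for large $T$.
\end{proposition}
\begin{proof}
On the event (a), for $p\ge1$, $\ell\ge4L^2$ and $t\le T$,
\begin{equation}\label{eq:dist}
L^{-p}\|X_t-Y_t\|^p\le\min\{1,\|X_t-Y_t\|^p\}\le e^{(L-G_t)/\ell}\le e\cdot e^{-G_t/\ell}.
\end{equation}
By the Cauchy--Schwarz inequality, the complement of a likely event contributes at most $C/T$ to $\E\|X_t-Y_t\|^p$. From now on let $\ell=4L^2$. Then \eqref{eq:cesaro} and \eqref{eq:dist} verify the assumption of Lemma~\ref{lem:exist} with $\eps(T)=CL^9/\sqrt T$. This gives $\mu_*$.

Now let $Y$ be stationary, and put $G^Y_t=\max_{s\le t}M^Y_s-M^Y_t$. This is the process $G$ of the admissible pair $(Y,Y)$. We compare it with $G$. By (a), \eqref{eq:dist} and \eqref{eq:occ}, it is likely that
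\[
\la N\ra_T-\la N\ra_s\le eL\ell^4(1+S_T-S_s)\qquad\text{for all }s\le T.
\]
By (b) for $Z=N$ and Young's inequality, it is then likely that $N_T-N_s\le S_T-S_s+\ell^6$ for all $s\le T$. In that case
\[
M^Y_s-M^Y_T=M_s-M_T+N_T-N_s\le(S_s-M_T)+(S_T-S_s)+\ell^6=G_T+\ell^6.
\]
So $G^Y_T\le G_T+\ell^6$ is likely. Using \eqref{eq:dist} with $\ell^6$ in place of $\ell$, we get
\[
\E\|X_T-Y_T\|^p\le e^2L^p\,\E\exp(-G^Y_T/\ell^6)+C/T.
\]

The martingale $M^Y$ has stationary increments. Hence $\max_{h\le s\le t+h}M^Y_s-M^Y_{t+h}$ has the law of $G^Y_t$, and it is at most $G^Y_{t+h}$. Therefore $t\mapsto\E\exp(-G^Y_t/\ell^6)$ is non-increasing. Its value at $T$ is at most its average over $[0,T]$. By \eqref{eq:cesaro} for the pair $(Y,Y)$, that average is at most $C\ell^{24}/\sqrt T$.
\end{proof}

\subsection{Uniqueness of the invariant measure and the $e$-property}
Let $\mu_*\in\K$ be the invariant measure from Proposition~\ref{prop:sub} or~\ref{prop:crit}. Applying that proposition with the initial laws $P^*_{t_x}\delta_x\in\K$ and $\mu_*$ gives \eqref{eq:rates}. For bounded $t$, the moment bounds suffice. By dominated convergence, $P_t^*\mu\to\mu_*$ weakly for every $\mu$. In particular, $\mu_*$ is the only invariant probability measure.

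Let $F$ be bounded and Lipschitz. By \eqref{eq:rates}, $P_tF\to\int F\,\ud\mu_*$ uniformly on bounded sets. By Lemma~\ref{lem:feller}, $(P_tF)_{t\le T}$ is equicontinuous for each $T$. Together these give the $e$-property.

Taking expectations in \eqref{eq:ito} for the stationary solution gives $\delta_1\int\|x\|_V^\alpha\,\ud\mu_*\le b^2$. The exponential moment follows from \eqref{eq:tail} with $X_0=0$, on letting $t\to\infty$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Mixing times}\label{sec:mix}

As in \cite{BKS}, we use a fractional power of the distance with an exponential weight. Here we optimize both the power and the weight.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
We have $\Lambda/\delta_2\le s_*<1$, so $\gamma_*>0$. Put $q=na(1-s_*^2)/(8\Lambda)\in(0,1]$. Since $\Lambda=\kappa n\sigma^2$,
\[
q\kappa=\theta\Big(1-\frac{2\theta\sigma^2}a\Big),\qquad q\delta_2-\theta b^2=q\Big(\delta_2-\frac\Lambda{s_*}\Big)+\frac{na(1-s_*)^2}{8s_*}=\gamma_*.
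\]
The last equality holds because $q=1$ or $s_*=\Lambda/\delta_2$.

Let $E_t=\frac\theta2(\|X_t\|^2+\|Y_t\|^2)$ and $\bar D_t=\frac12(D(X_t)+D(Y_t))$. By \eqref{eq:ito} and \eqref{eq:D}, $E$ has drift $\theta(b^2-\bar D)$, and $\frac12\ud\la E\ra\le2\theta^2\sigma^2a^{-1}\bar D\,\ud t$. Hence $\exp(E_t+q\kappa\int_0^t\bar D\,\ud s-\theta b^2t)$ is a non-negative local supermartingale. Together with \eqref{eq:gron}, this gives
\[
\E\big[\|X_t-Y_t\|^{2q}e^{E_t}\big]\le e^{-\gamma_*t}\,\E\big[\|X_0-Y_0\|^{2q}e^{E_0}\big].
\]
We have $\|X-Y\|^2\le4E/\theta$, and $E^u\le e^{E/2}$ for $u\in[0,1]$. Therefore
\begin{equation}\label{eq:W2}
\E\|X_t-Y_t\|^2\le\frac4\theta\,e^{-\gamma_*t}\,\E e^{3E_0/2}.
\end{equation}

To bound the last factor, let $\vartheta$ solve $\vartheta'=\vartheta(a-2\sigma^2\vartheta)$ on $[0,t]$ with $\vartheta(t)=3\theta/2\le3a/(8\sigma^2)$. The quantity $\vartheta(s)/(1-2\sigma^2\vartheta(s)/a)$ is a constant multiple of $e^{as}$, so $\vartheta(s)\le6\theta e^{-a(t-s)}$. By \eqref{eq:ito}, $\exp(\vartheta(s)\|X^x_s\|^2-b^2\int_0^s\vartheta)$ is a supermartingale. Thus
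\[
\E\exp\big(\tfrac32\theta\|X^x_t\|^2\big)\le\exp\big(6\theta e^{-at}\|x\|^2+6\theta b^2/a\big).
\]
Letting $t\to\infty$ gives $\int\exp(\frac32\theta\|y\|^2)\,\ud\mu_*\le\exp(6\theta b^2/a)$.

Put $t_0=a^{-1}\log_+(6\theta\|x\|^2)$, and apply \eqref{eq:W2} with the initial laws $P^*_{t_0}\delta_x$ and $\mu_*$. The result is
\[
\W_2(P^*_{t_0+t}\delta_x,\mu_*)^2\le\frac4\theta\exp\Big(1+\frac{6\theta b^2}a-\gamma_*t\Big),
\]
which proves the theorem.
\end{proof}

\begin{remark}
For $(\alpha,\beta)=(2,0)$, the rate stated in \cite[Theorem~6.2]{BT} is at most $\delta_2-\Lambda/\lambda_0$, where $2b^2\le(1-\lambda_0)a$. Its derivation raises an exponential moment bound to the power $\kappa/\lambda_0$, which Jensen's inequality justifies when $\kappa\le\lambda_0$. In that case $\gamma_*\ge\delta_2-\Lambda/\lambda_0$. Indeed, $\gamma_*$ is the maximum of $q\delta_2-\theta b^2$ over all $(q,\theta)$ with $0<q\le1$ and $q\kappa\le\theta(1-2\theta\sigma^2/a)$, and $(1,\kappa/\lambda_0)$ is such a pair.

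Some restriction on $\kappa$ is needed there. For $n=1$, $a=\delta_2=1$ and $\Lambda=1/4$, that statement allows any rate below $1/2$ once $b$ is small. But $\gamma_*=9/32$, and Theorem~\ref{thm:sharp}(iii) excludes every larger rate.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{A family of models}
Let $H=V=\R^n\times\R$, with points $x=(z,w)$ and norm $\|x\|_V=c_0|x|$. Let $Bu=(\sigma u,0)$ for $u\in\R^n$. We choose four parameters $\eps,\lambda,r_0,\xi$, in this order.

Let $\eps\in(0,1)$, and take $\lambda\ge\delta_2+1$ so large that
\begin{equation}\label{eq:lam}
a|x|^\alpha\le\big(1+\tfrac\eps2\big)a|z|^\alpha+\tfrac\lambda2\big(w^2+|w|^{\alpha+1}\big)\qquad\text{for all }x.
\end{equation}
For $r_0>0$, let $\phi:\R^n\to[0,1]$ be smooth, equal to $0$ for $|z|\le r_0$ and to $1$ for $|z|\ge2r_0$. For $\xi\in(0,1)$, put
\begin{gather*}
g(r)=(1+\eps)\max\{ar^{\alpha-2},\delta_2\},\qquad h(z)=\phi(z)\big(\lambda-\delta_2-\eps+\kappa a|z|^{\alpha+\beta}\big),\\
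\psi(z,w)=\frac{h(z)w}{1+(1+h(z))|w|/\xi},\\
2A(z,w)=\big(-g(|z|)z,\ -\lambda(1+|w|^{\alpha-1})w+\psi(z,w)\big).
\end{gather*}
Then $|\psi|\le\xi\mathbf 1_{\{|z|\ge r_0\}}$ and $0\le\partial_w\psi\le h$. Also $|\nabla_z\psi|\le\xi|\nabla h|/(1+h)\le C\xi$, with $C$ independent of $\xi$.

For small $\xi$ we have $w\psi\le\frac\lambda2w^2+\frac\eps2a|z|^\alpha$. With \eqref{eq:lam}, this gives \eqref{eq:coerc}. Since $g$ is non-decreasing and $g\ge(1+\eps)\delta_2$,
\[
2\la A(x)-A(x'),x-x'\ra\le-(1+\eps)\delta_2|z-z'|^2+(h(z')-\lambda)|w-w'|^2+C\xi|z-z'||w-w'|.
\]
For small $\xi$, the last term is at most $\eps\delta_2|z-z'|^2+\eps|w-w'|^2$. So Hypothesis~\ref{h:mono} holds with $\eta\equiv0$ and $\rho(x)=\kappa a|x|^{\alpha+\beta}=C_2\|x\|_V^\alpha|x|^\beta$. Hypothesis~\ref{h:wp} holds with $\hat\alpha=\alpha$ and $\hat\beta$ large. Thus we have a model. It also satisfies the cone condition $|A|\le C(1+D)$ and the small ball condition of \cite{BT}.

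The component $z$ is an autonomous diffusion. It is reversible with respect to the probability measure
\[
\mu_0(\ud z)\propto\exp\Big(-\sigma^{-2}\int_0^{|z|}rg(r)\,\ud r\Big)\,\ud z,
\]
and Theorem~\ref{thm:main} applies to it with $C_2=0$. The measure $\mu_0\otimes\delta_0$ is invariant for the model. We start from $z_0=0$ and $w_0\in(0,1]$. Then $w_t\in(0,1]$ for all $t$. With $K_0=\lambda+1/\xi$,
\begin{equation}\label{eq:w}
\frac{\ud}{\ud t}\log w_t^2\ge\max\big\{-2\lambda,\ h(z_t)-\lambda-K_0(1+h(z_t))^2w_t\big\}.
\end{equation}

\subsection{Proof of (i)}
Let $\lambda_\perp=\int h\,\ud\mu_0-\lambda$. If first $r_0\to0$ and then $\eps\to0$, then $\lambda_\perp\to\Lambda_0-\delta_2$. Here $\Lambda_0$ is the value of $\kappa a\int|z|^{\alpha+\beta}\,\ud\mu_0$ at $\eps=0$.

If $\alpha=2$ and $\delta_2\le a$, then $\Lambda_0=\Lambda$ by \eqref{eq:m}. In general, rescaling $z$ by $(\sigma^2/a)^{1/\alpha}$ turns the exponent of $\mu_0$ at $\eps=0$ into $-\int_0^{|z|}r\max\{r^{\alpha-2},\varpi\}\,\ud r$. So $\Lambda_0/\Lambda$ depends only on $\alpha,\beta,n,\varpi$, and it tends to $1$ as $\varpi\to0$. If $\beta=0$, we can make $\varpi$ small by building the model with a larger $c_0$. This does not change $\Lambda$, and the embedding inequality still holds with the given $c_0$. In each case, we can therefore arrange that $\lambda_\perp>0$.

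Integrate \eqref{eq:w} over $[0,T]$, take expectations, and use $\log w_T^2\le0$. By the Cauchy--Schwarz inequality,
\[
\lambda_\perp\le K_0\liminf_{T\to\infty}\frac1T\int_0^T\E\big[(1+h(z_t))^2w_t\big]\,\ud t\le C\liminf_{T\to\infty}\Big(\frac1T\int_0^T\E w_t^2\,\ud t\Big)^{1/2},
\]
where $C$ does not depend on $w_0$. Let $F(z,w)=\min\{w^2,1\}$. The measures $Q_T\delta_{(0,w_0)}$ are tight, by the moment bounds. Each limit point is invariant and gives $F$ a positive mean, so it differs from $\mu_0\otimes\delta_0$. Moreover, $\sup_tP_tF(0,w_0)\ge(\lambda_\perp/C)^2$ for all $w_0\in(0,1]$, whereas $P_tF(0,0)=0$. So the $e$-property fails.\qed

\subsection{Proof of (ii)}
Take any of the models and $x=(0,1)$. By Theorem~\ref{thm:main}, $\mu_*=\mu_0\otimes\delta_0$, so $\W_1(P_t^*\delta_x,\mu_*)\ge\E w_t$. If $\zeta=1$, the bound $w_t\ge e^{-\lambda t}$ from \eqref{eq:w} suffices.

For $\zeta<1$ we use a single large excursion of $z$. The same mechanism governs the large deviations of unbounded additive functionals \cite{BBLZ}. Put $R=(K_1t)^{1/(\beta+2)}$ and $t_1=t-c'R^{2-\alpha}$, where $c'$ is small and then $K_1$ is large. Let $E$ be the event that $R\le|z|\le4R$ throughout $[t_1,t]$.

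On $E$, \eqref{eq:w} shows that $\log w^2$ grows at rate at least $cR^{\alpha+\beta}$ during $[t_1,t]$, whenever $w\le w_*:=cR^{-\alpha-\beta}$. We have $\log w_{t_1}^2\ge-2\lambda t$, and $cc'R^{\beta+2}\ge2\lambda t$ if $K_1$ is large. So $w$ reaches $w_*$ and cannot fall below it afterwards. Hence $\E w_t\ge w_*\P(E)$.

Let $\mathcal A=\{2R\le|z|\le3R\}$. The drift of $z$ is $O(R^{\alpha-1})$ on $\{|z|\le4R\}$. So $\P(E\mid z_{t_1}\in\mathcal A)\ge1/2$ if $c'$ is small and $t$ is large. Let $p_t$ be the transition kernel of $z$. By Lemma~\ref{lem:mom}, there is a fixed ball $\mathcal B$ such that $p_{t_1-1}(z,\mathcal B)\ge1/2$ for all $z\in\mathcal A$ and large $t$. By ellipticity, $p_1(0,\cdot)$ has a positive continuous density, so it dominates $c\mu_0|_{\mathcal B}$. Reversibility now gives
\[
\P(z_{t_1}\in\mathcal A)\ge c\int_{\mathcal B}p_{t_1-1}(z,\mathcal A)\,\ud\mu_0=c\int_{\mathcal A}p_{t_1-1}(z,\mathcal B)\,\ud\mu_0\ge\frac c2\mu_0(\mathcal A)\ge e^{-CR^\alpha}.
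\]
Since $R^\alpha=(K_1t)^\zeta$, the claim follows.\qed

\subsection{Proof of (iii)}
Here $g\equiv a_\eps:=(1+\eps)a$, so $z$ is an Ornstein--Uhlenbeck process. Take $x=(0,1)$. Let $\Q$ be the law of the process when $a_\eps$ is replaced by $s_*a_\eps$ in the equation for $z$. It is equivalent to the original law $\P$ on each $\mathcal F_t$. Under $\Q$, the stationary mean of $|z|^2$ is $b^2/(s_*a_\eps)$. By Girsanov's theorem and the ergodic theorem, $\Q$-almost surely,
\[
\frac1t\log\frac{\ud\Q}{\ud\P}\Big|_{\mathcal F_t}\to I:=\frac{na_\eps(1-s_*)^2}{8s_*},\qquad\frac1t\int_0^t(h(z_s)-\lambda)\,\ud s\to\lambda'.
\]
The constant $\lambda'$ is at most $-\delta_2-\eps+\Lambda/((1+\eps)s_*)<0$, and it tends to this value as $r_0\to0$. Also $\max_{s\le t}h(z_s)=O(\log t)$, $\Q$-almost surely.

Let $t_1$ be the last time in $[0,t]$ at which $w\ge1/t$. Integrating \eqref{eq:w} over $[t_1,t]$ gives, $\Q$-almost surely,
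\[
\log w_t^2\ge\lambda'(t-t_1)-o(t)\ge\lambda't-o(t).
\]
Therefore
\[
\W_2(P_t^*\delta_x,\mu_*)^2\ge\E w_t^2=\E_\Q\Big[w_t^2\,\frac{\ud\P}{\ud\Q}\Big|_{\mathcal F_t}\Big]\ge e^{-(I-\lambda')t-o(t)}.
\]
If first $r_0\to0$ and then $\eps\to0$, then $I-\lambda'\to\gamma_*$. So we can arrange that $I-\lambda'<\gamma$. On bounded time intervals, $w_t\ge e^{-\lambda t}$ keeps the distance away from zero. The lower bound for the mixing time follows.\qed

\subsection{Proof of (iv)}
On $H=V=\R^2$, let $Bu=(u,0)$ and $2A(z,w)=(-z-zw^2,\ -w+z^2w)$. Then $D(x)=|x|^2$, and
\[
2\la A(x)-A(x'),x-x'\ra=-|x-x'|^2+zz'(w-w')^2-ww'(z-z')^2.
\]
So the hypotheses hold with $\alpha=2$, $\beta=0$, $\eta(x)=\rho(x)=|x|^2/2$, and $\delta_1=\delta_2=C_2=\Lambda=1$. The invariant measure is $\mu_*=\mathcal N(0,1)\otimes\delta_0$.

Start from $x=(0,1)$, and put $M_t=2\int_0^tz_s\,\ud W_s$. It\^o's formula gives
\[
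\ud\big(|X_t|^2+\log w_t^2\big)=-w_t^2\,\ud t+\ud M_t.
\]
Since $\log w^2\le w^2$, it follows that $\int_0^Tw_t^2\,\ud t\ge M_T^+-2|X_T|^2$. Theorem~\ref{thm:main} gives $\E z_t^2\to1$, so $\E M_T^2\sim4T$. The Burkholder--Davis--Gundy inequality gives $\E M_T^4\le CT^2$. By H\"older's inequality, $\E M_T^+=\frac12\E|M_T|\ge c\sqrt T$. Hence $\int_0^T\E w_t^2\,\ud t\ge c\sqrt T$ for large $T$, and
\begin{equation}\label{eq:low}
\limsup_{t\to\infty}\sqrt t\,\E w_t^2>0.
\end{equation}
Since $\E w_t^p\le\W_p(P_t^*\delta_x,\mu_*)^p$, this proves the first claim.

Suppose that the exponent in \eqref{eq:rates} could be increased for some $p\ne2$. Then $\E w_t^p=O(t^{-1/2-c})$. Take $p'=4$ if $p<2$ and $p'=1$ if $p>2$. By Theorem~\ref{thm:main}, $\E w_t^{p'}\le t^{-1/2+o(1)}$. H\"older's inequality between the exponents $p$ and $p'$ then contradicts \eqref{eq:low}.\qed

\end{document}
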